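\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\SI}{\mathop{\sum\hspace{-1.15em}\int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\N}{\mathcal{N}}
\numberwithin{equation}{section}

\title{Scalar Dark Matter Freeze-In at Next-to-Leading Order:\\ Soft Scatterings with Vacuum Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the freeze-in rate of scalar dark matter (DM) coupled to a Standard Model fermion and a gauge-charged vectorlike mediator of mass $M$, keeping both dark sector masses. The best available rate adds a Landau-Pomeranchuk-Migdal (LPM) term to a resummed one-loop self-energy and removes it by hand at $T\lesssim M$, with a quoted uncertainty of up to $30\%$. We replace this prescription by three results. We obtain the complete $\mathcal O(g^2)$ rate for arbitrary masses, momentum and temperature. We show that at $T\sim M$ the leading effect of screened soft gauge fields is of order $g^3$, and give it in closed form. We also extend the scalar LPM equation by a second helicity channel, proportional to $M^2$. These pieces combine into one rate without a switch-off function. By power counting, the integrated rate at fixed mass splitting is then complete through $\mathcal O(g^3)$, the order at which the LPM effect first contributes, whereas it was previously incomplete at $\mathcal O(g^2)$. At low temperature we recover the known vacuum and thermal corrections to the mediator width. The results are analytic, and no numerical scan is performed.
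\end{abstract}

\section{Introduction}

Dark matter (DM) may couple to the Standard Model (SM) so weakly that it never thermalizes. Such a feebly interacting massive particle (FIMP) accumulates through rare decays and scatterings of bath particles~\cite{Hall}. For a renormalizable coupling, most of this \emph{freeze-in} occurs at temperatures close to the mass $M$ of the heaviest particle involved. Neither a high- nor a low-temperature expansion applies there, and the gauge corrections must be computed with their full mass dependence.

Several works have approached this regime. Ref.~\cite{BG} obtained the leading-order rate of fermionic DM at $T\gg M$, including the multiple soft scatterings known as the Landau-Pomeranchuk-Migdal (LPM) effect~\cite{Migdal,AMY,BB}. It pointed out that a controlled continuation to $T\sim M$ needs a next-to-leading order (NLO) self-energy with both an external and an internal mass. For scalar DM, Ref.~\cite{Copello} evaluated the one-loop self-energy with 1PI-resummed propagators. This retains the masses but omits the vertex correction and is gauge dependent. Becker, Fern\'andez Lozano, Harz and Tamarit~\cite{Becker} then derived an LPM equation for the scalar and added its solution to that rate, multiplied by a function that vanishes at $T\ll M$. They found an LPM contribution of $1\%$ to $27\%$ to the relic density and a spread of up to $30\%$ between prescriptions. To our knowledge, theirs is the most complete rate for this model, and they leave a consistent treatment of the vacuum masses open.

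Related calculations exist in other settings. Two-loop thermal spectral functions are known for massless internal lines~\cite{Laine,Jackson}, where they have been matched to LPM rates~\cite{GL}, and for equal internal masses at zero momentum~\cite{Burnier}. Ref.~\cite{JL} gives a general numerical method for the real processes and for the virtual terms that cancel their poles. Ref.~\cite{Smooth} interpolates between Born and LPM rates, without NLO accuracy. NLO corrections to freeze-in in a purely scalar theory were studied in Ref.~\cite{Roy}.

In this paper we supply the missing mass dependence. Our main results are the complete two-loop rate, Eq.~\eqref{eq:NLO}, the $\mathcal O(g^3)$ soft correction, Eq.~\eqref{eq:Debye}, the LPM rate of a massive mediator, Eq.~\eqref{eq:LPM}, and their combination, Eq.~\eqref{eq:total}. The reduction to master sum-integrals follows the strategy of Ref.~\cite{Laine}, and the idea of matching by subtracting an expanded resummation is taken from Ref.~\cite{GL}.

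Sec.~\ref{sec:model} fixes the model and notation. Sec.~\ref{sec:rate} derives the rate and estimates its accuracy. Sec.~\ref{sec:impact} discusses limiting cases and the relic abundance, and Sec.~\ref{sec:concl} concludes. The appendices contain the evaluation of the cuts and two checks.

\section{The vectorlike portal model}\label{sec:model}

We use the model of Refs.~\cite{Copello,Becker}. A real singlet $s$ couples to a massless chiral SM fermion $f$ and to a Dirac fermion $F$ in the same gauge representation, of dimension $d_R$:
\begin{equation}
\mathcal L\supset \tfrac12(\partial s)^2-\tfrac12m^2s^2+\bar F(i\gamma^\mu D_\mu-M)F-\left[y_{\rm DM}\bar Ffs+{\rm h.c.}\right].
\end{equation}
We keep only the gauge interactions of $F$ and $f$, in the symmetric phase. Here $M>m$ is the vacuum pole mass and $y_{\rm DM}$ is the $\overline{\rm MS}$ coupling at the scale $\bar\mu$. We define
\begin{equation}
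\Delta=M^2-m^2,\qquad S=M^2+m^2,\qquad r=\frac{m^2}{M^2}=\frac1{(1+\delta)^2},\qquad z=\frac MT .
\end{equation}
With $C_i$ the Casimir of the $i$-th gauge group (the squared hypercharge for ${\rm U}(1)$), the gauge interactions enter through
\begin{equation}
G=\sum_ig_i^2C_i,\qquad m_\infty^2=\frac{GT^2}4,\qquad \mathcal D=\sum_i\frac{g_i^2C_i\,m_{D_i}}{8\pi T},
\end{equation}
where $m_{D_i}$ are the one-loop Debye masses. We count $G\sim g^2$ and $\mathcal D\sim g^3$. All rates are proportional to $\N=2d_R\,y_{\rm DM}^2$, which includes antiparticles. The LPM formulas of Ref.~\cite{Becker} are normalized to $\N=y_{\rm DM}^2$.

\section{The DM production rate}\label{sec:rate}

At order $y_{\rm DM}^2$ the rate density is~\cite{Copello}
\begin{equation}\label{eq:gamma}
\gamma_{\rm DM}=\int\frac{d^3p}{(2\pi)^3}\,\frac{\Pi(\omega,p)}{\omega}\,f_-(\omega),\qquad \omega=\sqrt{p^2+m^2},
\end{equation}
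with $f_\pm(x)=1/(e^{x/T}\pm1)$. The spectral self-energy $\Pi$ is the imaginary part of the Matsubara correlator $C(P)$ continued to $P^0=\omega+i0$.

Capital letters denote four-momenta, with signature $(+,-,-,-)$. The mediator carries $K$, the SM fermion $L=K-P$ and the gauge boson $Q$, and we write $K'=K-Q$, $L'=L-Q$. The corresponding energies $k,l,q,k',l'$ can have either sign. We abbreviate
\begin{equation}
\begin{gathered}
D_1=K^2-M^2,\quad D_2=L^2,\quad D_3=K'^2-M^2,\quad D_4=L'^2,\quad D_5=Q^2,\\
h_B=\tfrac12+f_-,\qquad h_F=\tfrac12-f_+,\qquad w(k)=f_+(k-\omega)-f_+(k).
\end{gathered}
\end{equation}
At one loop, $C^{(0)}=-\N\SI_K 2K\!\cdot\!L/(D_1D_2)$, with $2K\!\cdot\!L=\Delta+D_1+D_2$. Its cut is the decay rate,
\begin{equation}\label{eq:Born}
\Pi^{(0)}=\frac{\N\Delta}{16\pi p}\int_{k_-}^{k_+}dk\,w(k),\qquad k_\pm=\omega+l_\pm,\qquad l_\pm=\frac{\Delta}{2(\omega\mp p)} .
\end{equation}

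\subsection{The two-loop self-energy}

Three diagrams contribute at $\mathcal O(G)$: the vertex correction and a self-energy insertion on each fermion line. Their sum is gauge independent, since $\bar Ff$ is a gauge singlet. In Feynman gauge,
\begin{equation}
C^{(2)}=-\N G\SI_{K,Q}\frac1{D_1D_2D_5}\left[\frac{N_V}{D_3D_4}+\frac{N_f}{D_2D_4}+\frac{N_F}{D_1D_3}\right],
\end{equation}
and the four-dimensional traces are
\begin{equation}
\begin{aligned}
N_V&=2(\Delta+D_1+D_2)(\Delta+D_3+D_4)-2M^2(D_2+D_4-D_5),\\
N_f&=-2(\Delta+D_1+D_2)(D_4-D_5)-4D_2\,K\!\cdot\!Q,\\
N_F&=-2(\Delta+D_1+D_2)(D_3-D_5-2M^2)-4D_1\,L\!\cdot\!Q .
\end{aligned}
\end{equation}
The $\mathcal O(d-4)$ terms matter only for vacuum subloops and are restored in Appendix~\ref{app:cuts}. Using the symmetry $K\leftrightarrow K'$ and dropping terms independent of $P$, we find
\begin{align}\label{eq:masters}
C^{(2)}=-\N G\SI_{K,Q}\bigg\{&\frac{1}{D_1D_2}\bigg[\frac{2\Delta^2}{D_3D_4D_5}+\frac{4(\Delta-K\!\cdot\!Q)}{D_4D_5}+\frac{4(\Delta-L\!\cdot\!Q)}{D_3D_5}+\frac{4M^2\Delta}{D_1D_3D_5}+\frac{2M^2}{D_3D_4}\nonumber\\
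&+2\Big(1+\frac\Delta{D_2}\Big)\Big(\frac1{D_4}-\frac1{D_5}\Big)+2\Big(1+\frac\Delta{D_1}\Big)\Big(\frac1{D_3}-\frac1{D_5}\Big)\bigg]+\frac4{D_1D_4D_5}\bigg\}.
\end{align}

The three-particle cuts of Eq.~\eqref{eq:masters} describe $F\to fs$ with an emitted gauge boson, together with all its crossings. With $a=2K\!\cdot\!Q$ and $b=2L'\!\cdot\!Q$, the squared matrix element is $\N G\,\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta=2\,\frac{\Delta^2+(\Delta-a+b)^2}{ab}-\frac{4M^2\Delta}{a^2}.
\end{equation}
The two-particle cuts give the virtual corrections and the thermal mass shifts. In Appendix~\ref{app:cuts} we evaluate all cuts and cancel their soft and collinear divergences. The result is
\begin{equation}\label{eq:NLO}
\boxed{\;\Pi^{(2)}=\frac{\N G}{16\pi p}\bigg\{E+\lim_{\varepsilon\to0}\bigg[\int\limits_{|k|>M}\!\!dk\!\int\limits_{|q|>\varepsilon}\!\!dq\,\frac{\sgn(kl'q)}{8\pi^2}\,W\mathcal R+\int_{k_-}^{k_+}\!dk\,w(k)\,X\bigg]\bigg\}\;}
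\end{equation}
with $W=w(k)[h_B(q)+h_F(l')]$. We now list the functions $\mathcal R$, $X$ and $E$. Throughout, $\kappa=\sqrt{k^2-M^2}$ and $\kappa'=\sgn(k')\sqrt{k'^2-M^2}$.

\paragraph{Real term.} Let $x=|\mathbf k-\mathbf p|$, so that $b=l^2-x^2$. It runs from $\max(|\kappa-p|,\big||l'|-|q|\big|)$ to $\min(\kappa+p,|l'|+|q|)$, and $\mathcal R=0$ if this range is empty. The azimuthal average of $\Theta$ is
\begin{equation}\label{eq:Thetabar}
\begin{gathered}
\bar\Theta=\frac{2\bar a-4\Delta}b-4+\sgn(kq)\left[\Big(\frac{4\Delta^2}b+4\Delta+2b\Big)\frac x{R^{1/2}}-\frac{4M^2\Delta\,\bar a\,x^3}{R^{3/2}}\right],\\
\bar a=2kq-\frac{(2kl-\Delta-b)(2ql-b)}{2x^2},\qquad R=(q\Delta-k'b)^2+M^2b\,(4ql'-b).
\end{gathered}
\end{equation}
For $k_-<k<k_+$ one endpoint lies at $b=0$, where $\bar\Theta\simeq\varphi/b$ with $\varphi=2\Delta(l^2+l'^2)/(lq)$. We define
\begin{equation}\label{eq:R}
\mathcal R=\lim_{\beta\to0}\left[\int_{|b|>\beta}dx\,\bar\Theta+\theta(k_-<k<k_+)\,\sgn(ql')\,\frac\varphi{2l}\ln\frac{\beta\,|l'|}{4l^2|q|}\right].
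\end{equation}
The $x$ integral is elementary, because $R$ is quadratic in $b$.

\paragraph{Virtual term.} We write $X=X_\triangle+X_{\rm vac}+X_{\rm th}$ and introduce
\begin{equation}
\begin{gathered}
\zeta=kl-\frac\Delta2,\qquad Y=\ln\frac{k+\kappa}{k-\kappa},\qquad Z=\Big(1-\frac{l'}{l_+}\Big)\Big(1-\frac{l'}{l_-}\Big),\\
\lambda=\ln\left|\frac{2M^2\omega-Sk'+\Delta\kappa'}{2M^2\omega-Sk'-\Delta\kappa'}\right|,\qquad \Lambda=\ln\left|\frac{kk'-M^2+\kappa\kappa'}{kk'-M^2-\kappa\kappa'}\right|.
\end{gathered}
\end{equation}
Then
\begin{align}
X_\triangle={}&-\frac\Delta{4\pi^2}\int_{|q|>\varepsilon}\frac{dq}q\left[h_B(q)\ln\frac{\Delta^2}{4M^2l^2}+h_F(l')\ln\frac{l'^2}{l^2|Z|}+\theta(|k'|-M)\,h_F(k')\,\lambda\right],\label{eq:Xtri}\\
X_{\rm vac}={}&\frac\Delta{16\pi^2}\left[6\ln\frac{\bar\mu^2}{M^2}+3\ln\frac{M^2}{4l^2}+4\ln\frac M{2\varepsilon}+8+\frac4r\ln(1-r)+\frac{2kY}\kappa\right],\label{eq:Xvac}\\
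X_{\rm th}={}&\Big(1-\frac\zeta{l^2}\Big)\frac{T^2}4+\Big(1-\frac\zeta{\kappa^2}\Big)t_F-4\Big(l-\frac{k\zeta}{\kappa^2}\Big)B_F^0\nonumber\\
&+2\Delta B_f+4\Delta B_F+4M^2\Delta B_F'+4M^2B_P .\label{eq:Xth}
\end{align}
The thermal functions are one-dimensional principal value integrals. In terms of
\begin{equation}
J_f[\phi]=-\int\frac{dl'}{16\pi^2}\sgn(l')f_+(|l'|)\,\phi,\qquad J_F[\phi]=-\int_{|k'|>M}\frac{dk'}{16\pi^2}\sgn(k')f_+(|k'|)\,\phi,
\end{equation}
they read
\begin{equation}\label{eq:Bs}
\begin{aligned}
t_F&=\frac{T^2}6-8J_F[\kappa'],\qquad B_F=\frac{J_F[\Lambda]}\kappa,\qquad B_F^0=\frac{T^2Y}{48\kappa}+\frac{J_F[q\Lambda]}\kappa,\\
B_f&=\frac1{l^2}J_f\Big[(l+l')\ln\frac{l'^2}{q^2}\Big],\\
B_F'&=\frac1{8\pi^2M^2}\int_\varepsilon^\infty\frac{dq}qf_-(q)+\frac k{M^2\kappa^2}J_F\Big[\frac{\kappa'}q\Big]+\frac{B_F}{2\kappa^2},\\
B_P&=\frac1pJ_f\bigg[\ln\Big|\frac{1-l'/l_+}{1-l'/l_-}\Big|\bigg]+\frac1pJ_F\bigg[\ln\Big|\frac{2k'\omega+2\kappa'p-S}{2k'\omega-2\kappa'p-S}\Big|\bigg].
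\end{aligned}
\end{equation}

\paragraph{Mass shifts.} The squared masses of $f$ and $F$ shift by $GT^2/4$ and $G(t_F+4M^2B_F)$. This moves the endpoints in Eq.~\eqref{eq:Born} and gives
\begin{equation}\label{eq:E}
E=\sum_\pm\pm\,w(k_\pm)\left[l_\pm\big(t_F+4M^2B_F\big)_{k=k_\pm}-(l_\pm\pm p)\frac{T^2}4\right].
\end{equation}
No expansion in $M/T$, $m/T$ or $p/T$ has been made in Eq.~\eqref{eq:NLO}.

\subsection{Soft scatterings at $T\sim M$}\label{sec:debye}

Eq.~\eqref{eq:NLO} treats the gauge bosons as free, although modes with $Q\sim gT$ are screened and scatter off the plasma. Their leading effect is most easily found in imaginary time. We use the standard fact that odd powers of $g$ come only from bosonic zero modes~\cite{BN}. The use of zero modes for real-time quantities follows the spirit of Ref.~\cite{CH}.

All fermionic Matsubara frequencies are at least $\pi T$ in magnitude. The fermion loop can therefore be expanded in local gauge-invariant operators of the static fields. A term linear in $A_0$ cancels between the two orientations of the loop. The lowest remaining operator is $g^2\,{\rm tr}A_0^2$, and operators with more fields or with gradients contribute beyond $\mathcal O(g^4)$.

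The coefficient of this operator follows from a constant $A_0$. Such a field acts as a chemical potential $\mu=igA_0$, common to $F$ and $f$. Screening changes its variance, averaged over the multiplet, by
\begin{equation}
\langle\mu^2\rangle=-\sum_ig_i^2C_i\,T\int\frac{d^3q}{(2\pi)^3}\left[\frac1{\mathbf q^2+m_{D_i}^2}-\frac1{\mathbf q^2}\right]=2\mathcal DT^2 .
\end{equation}
Hence $C^{(3)}=\mathcal DT^2\,\partial_\mu^2C^{(0)}|_{\mu=0}$ at every Matsubara frequency. Both sides are analytic and polynomially bounded in the upper half plane, so by Carlson's theorem the identity holds for the retarded functions. As usual, we take the weak-coupling expansion to commute with the limit onto the real axis, away from the thresholds $P^2=0,M^2$. A chemical potential replaces $w(k)$ by $w(k-\mu)$ in Eq.~\eqref{eq:Born}, so that
\begin{equation}\label{eq:Debye}
\boxed{\;\Pi^{(3)}=\frac{\N\Delta}{16\pi p}\,\mathcal D\,T^2\left[w'(k_+)-w'(k_-)\right].\;}
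\end{equation}
This is the complete $\mathcal O(g^3)$ term for arbitrary vacuum masses.

Two known results check the coefficient. For Boltzmann statistics, Eq.~\eqref{eq:Debye} multiplies the rate by $1+\mathcal D$, which is the effect of the Salpeter shift $\delta M=-\sum_ig_i^2C_im_{D_i}/8\pi$~\cite{Salpeter}. Applied to the pressure of a massless fermion, the operator $\mathcal DT^2\partial_\mu^2$ is equivalent to $\delta m_\infty^2=-4\mathcal DT^2=-\sum_ig_i^2C_im_{D_i}T/2\pi$, in agreement with Ref.~\cite{CH}.

\subsection{The LPM effect with a massive mediator}

For $M\lesssim gT$ the three particles are collinear, and soft ladders must be resummed~\cite{AMY,BB}. Let $\xi$ and $\eta$ be the two-spinors of positive and negative helicity. A left-handed $f$ has the spinor $\sqrt{2l}\,\eta(L)$ and couples to the right-handed component of $F$. This component equals $\sqrt{k+\kappa}\,\xi(K)$ for positive helicity and $\sqrt{k-\kappa}\,\eta(K)\simeq M\eta(K)/\sqrt{2k}$ for negative helicity. There are thus two hard vertices,
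\begin{equation}\label{eq:vertices}
|\mathcal A_+|^2=\frac{\omega^2}{kl}\,\mathbf k_\perp^2,\qquad |\mathcal A_-|^2=\frac lk\,M^2,
\end{equation}
where $\mathbf k_\perp$ is transverse to $\mathbf p$. For a right-handed $f$ the helicities are exchanged. Only the vacuum mass enters $\mathcal A_-$, because the thermal self-energy preserves chirality.

Eqs.~(3.10) and (3.11) of Ref.~\cite{Becker} contain $\mathcal A_+$ alone. Since $k_\perp\sim gT$, the second vertex is of the same order once $M\sim gT$. It is the analogue of the mass term in bremsstrahlung~\cite{Migdal}. A term of this structure appears in Ref.~\cite{Becker} only in the interpolating expression of its Appendix~B, which follows Ref.~\cite{Smooth}.

At leading power the soft gauge vertices are eikonal and conserve helicity. The two channels therefore do not interfere, and each obeys the ladder equation of Refs.~\cite{AMY,BB} with its own source. The energy mismatch between the rails is
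\begin{equation}
\begin{gathered}
\frac{\mathbf k_\perp^2+m_\infty^2}{2l}+\frac{m^2}{2\omega}-\frac{\mathbf k_\perp^2+M^2+m_\infty^2}{2k}=\frac\omega{2kl}\left(\mathbf k_\perp^2+\mathcal M^2\right),\\
\mathcal M^2=m_\infty^2-\frac{l\Delta}\omega+\frac{l^2m^2}{\omega^2}.
\end{gathered}
\end{equation}
In transverse position space, the ladder equations are
\begin{equation}
\begin{gathered}
\hat H\psi=\delta^{(2)}(\mathbf y),\qquad \hat H\boldsymbol\chi=-\nabla\delta^{(2)}(\mathbf y),\qquad \hat H=\frac\omega{2kl}\left(\mathcal M^2-\nabla^2\right)-i\,\mathcal C(y),\\
\mathcal C(y)=\sum_i\frac{g_i^2C_iT}{2\pi}\left[\ln\frac{m_{D_i}y}2+\gamma_E+K_0(m_{D_i}y)\right].
\end{gathered}
\end{equation}
The golden rule with the vertices~\eqref{eq:vertices}, and with the energy delta function replaced by ${\rm Im}\,\hat H^{-1}/\pi$, gives
\begin{equation}\label{eq:LPM}
\boxed{\;\Pi^{\rm LPM}=\frac\N{8\pi}\int_{-\infty}^\infty dk\,w(k)\lim_{\mathbf y\to0}{\rm Im}\left[\frac{\omega^2}{k^2l^2}\,\nabla\!\cdot\!\boldsymbol\chi+\frac{M^2}{k^2}\,\psi\right].\;}
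\end{equation}

\subsection{The limit of vanishing soft scatterings}\label{sec:Bornlimit}

For $\mathcal C\to0^+$ we have ${\rm Im}\,\psi(0)=\theta(-\mathcal M^2)\,kl/2\omega$ and ${\rm Im}\,\nabla\!\cdot\!\boldsymbol\chi(0)=-\mathcal M^2\,{\rm Im}\,\psi(0)$. Therefore
\begin{equation}\label{eq:LPMBorn}
\Pi^{\rm LPM\,Born}=\frac\N{16\pi\omega}\int dk\,w(k)\,\theta(-\mathcal M^2)\left[\Delta-\frac{\omega^2}{kl}\,m_\infty^2\right].
\end{equation}
The first term is the collinear limit of Eq.~\eqref{eq:Born}. The second agrees with the $M\ll T$ limit of Eq.~\eqref{eq:Xth}, which is $GX\to m_\infty^2(2-k/l-l/k)$.

This agreement requires both channels. At $m_\infty=0$, the vertex $\mathcal A_-$ contributes the fraction $(1-\omega/k)/(1-r)$ of the matrix element. In a decay, $\omega/k$ is uniformly distributed on $[r,1]$. The second channel thus carries exactly half of the vacuum width, for any mass ratio.

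We also need the size of $\Pi^{\rm LPM}-\Pi^{\rm LPM\,Born}$ for $M\gg gT$. To logarithmic accuracy $\mathcal C\simeq\hat q\,y^2/4$, with $\hat q=\sum_ig_i^2C_iTm_{D_i}^2\ln(|\mathcal M^2|/m_{D_i}^2)/4\pi$. The free solution is $\psi_0=klK_0(\mathcal My)/\pi\omega$. To first order, $\psi(0)$ changes by $i\int d^2y\,\mathcal C\psi_0^2$ and $\nabla\!\cdot\!\boldsymbol\chi(0)$ by $i\int d^2y\,\mathcal C(\nabla\psi_0)^2$. Using $\int_0^\infty t^3K_0^2\,dt=\frac13$ and $\int_0^\infty t^3K_1^2\,dt=\frac23$, we obtain
\begin{equation}\label{eq:tail}
\Pi^{\rm LPM}-\Pi^{\rm LPM\,Born}\simeq\frac\N{24\pi^2}\,{\rm Re}\int dk\,w(k)\,\hat q\left[\frac1{\mathcal M^2}+\frac{M^2l^2}{2\omega^2\mathcal M^4}\right].
\end{equation}
The expansion fails near the two zeros of $\mathcal M^2$, but neither changes its order of magnitude. At the upper zero, the contour can be moved to ${\rm Im}\,\mathcal M^2<0$, where $\hat H^{-1}$ is analytic. The lower zero lies at $l\simeq m_\infty^2\omega/\Delta$, where the integrand is $\mathcal O(g^2T)$ over an interval of length $\mathcal O(g^2T^3/\Delta)$. At fixed $\delta$, the difference is therefore $\mathcal O(g^4T^2/z^2)$ up to logarithms, and it decouples by itself.

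\subsection{Matching without a switch-off}

The loop expansion fails in one further region, where a fermion has momentum of order $gT$. This happens for $M\ll T$, and also at $T\sim M$ if $\delta\lesssim g$. There the hard-thermal-loop (HTL) propagators are required, while the Yukawa vertex has no HTL correction~\cite{Smooth}. Let $V=(1,\mathbf n)$, let $\langle\cdots\rangle$ be the average over the unit vector $\mathbf n$, and set $\Sigma_K^\mu=\frac12m_\infty^2\langle V^\mu/V\!\cdot\!K\rangle$. We define $\Pi^{\rm HTL}$ as the cut of
\begin{equation}
C^{\rm HTL}=-\N\SI_K\frac{2(K-\Sigma_K)\!\cdot\!(L-\Sigma_L)}{\left[(K-\Sigma_K)^2-M^2\right](L-\Sigma_L)^2},
\end{equation}
which is the HTL rate studied in Ref.~\cite{Copello}. Its term linear in $m_\infty^2$, denoted $\Pi^{{\rm HTL}(2)}$, is the cut of
\begin{equation}
C^{{\rm HTL}(2)}=-\N m_\infty^2\SI_K\frac1{D_1D_2}\left[\frac\Delta{D_1}+\frac\Delta{D_2}-\left\langle\frac{(V\!\cdot\!P)^2}{V\!\cdot\!K\;V\!\cdot\!L}\right\rangle\right].
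\end{equation}
The total rate is Eq.~\eqref{eq:gamma} evaluated with
\begin{equation}\label{eq:total}
\boxed{\;\Pi=\Pi^{\rm HTL}+\left[\Pi^{\rm LPM}-\Pi^{\rm LPM\,Born}\right]+\left[\Pi^{(2)}-\Pi^{{\rm HTL}(2)}\right]+\Pi^{(3)} .\;}
\end{equation}

For $z\sim1$ and fixed $\delta$, we have $\Pi^{\rm HTL}=\Pi^{(0)}+\Pi^{{\rm HTL}(2)}+\mathcal O(g^4)$, and the first bracket is $\mathcal O(g^4)$ by Eq.~\eqref{eq:tail}. Eq.~\eqref{eq:total} then reduces to $\Pi^{(0)}+\Pi^{(2)}+\Pi^{(3)}$.

For $z\lesssim g$, or for $\delta\lesssim g$, the leading rate is $\mathcal O(g^2T^2)$ and $\Pi^{(3)}$ is negligible. By the power counting of Ref.~\cite{AMY}, three regions contribute at this order. Each is counted once:
\begin{enumerate}
\item \textbf{Hard scatterings.} Here $\Pi^{\rm HTL}$ can be expanded and cancels against $\Pi^{{\rm HTL}(2)}$. The exact matrix element~\eqref{eq:Theta} remains.
\item \textbf{Soft fermion exchange.} Here $\Pi^{(2)}$ is dominated by the self-energy of the soft line in its HTL limit, so the second bracket vanishes at leading order. The LPM integrand is $\mathcal O(g^2T)$ over a range $\mathcal O(gT)$ and is negligible. This leaves $\Pi^{\rm HTL}$.
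\item \textbf{Collinear splittings} ($z\lesssim g$). The $\mathcal O(T^2)$ parts of $X$ and $E$ coincide with those of $\Pi^{{\rm HTL}(2)}$. All other terms, and the residue $\varphi$, carry a factor $\Delta$ or $M^2$ and are $\mathcal O(g^4T^2)$. The quasiparticle poles of $\Pi^{\rm HTL}$ give Eq.~\eqref{eq:LPMBorn} and cancel against $\Pi^{\rm LPM\,Born}$. This leaves $\Pi^{\rm LPM}$.
\end{enumerate}

\subsection{Theoretical uncertainty}\label{sec:error}

The following errors are power-counting estimates, not rigorous bounds. They refer to $\omega\gtrsim T$ and hold up to logarithms.

The first omitted corrections to the soft and collinear regions are $\mathcal O(g^3T^2)$. This is the error of Eq.~\eqref{eq:total} for $z\lesssim\sqrt g$, and for all $z\lesssim1$ if $\delta\lesssim g$.

At fixed $\delta$ and $z\gg\sqrt g$, even the softest decay product has $l_-\sim\Delta/T\gg gT$. The expansion of Sec.~\ref{sec:debye} then applies, and $\Pi^{(3)}$ is the entire $g^3$ term. The next terms are largest when a soft gauge boson attaches to this fermion, which gives $g^2T^2\times g^2T/l_-$, the same size as Eq.~\eqref{eq:tail}. Hence
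\begin{equation}\label{eq:error}
\delta\Pi\sim T^2\min\left(g^3,\;g^4/z^2\right)\qquad(\text{fixed }\delta).
\end{equation}

For $z\gg1$ the resummed terms leave a tail of this size, which is not Boltzmann suppressed. It is an artifact beyond our accuracy and is integrable in $z$. If the rate itself is needed at $z\gg1$, one should use $\Pi^{(0)}+\Pi^{(2)}+\Pi^{(3)}$.

\section{Impact of the corrections}\label{sec:impact}

\subsection{The DM production rate}

\paragraph{Low temperatures.} For $z\gg1$ the rate is governed by the width of the mediator. In Appendix~\ref{app:checks} we show that Eq.~\eqref{eq:NLO} gives
\begin{equation}\label{eq:width}
\frac\Gamma{\Gamma_0}=1+\frac G{16\pi^2}\left[6\ln\frac{\bar\mu^2}{M^2}+\mathcal K(r)\right]-\frac{GT^2}{12M^2}+\dots,
\end{equation}
where
\begin{equation}\label{eq:K}
\mathcal K(r)=17-\frac{4\pi^2}3-\frac{4r\ln r}{1-r}+\Big(\frac4r-10-4\ln r\Big)\ln(1-r)-8\Li(r).
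\end{equation}
The logarithm of $\bar\mu$ cancels the running of $y_{\rm DM}^2$. The function $\mathcal K-8$ is the QCD correction to $t\to bH^+$ for a massless $b$, given in Eq.~(38a) of Ref.~\cite{KKM}. The constant $8$ converts the on-shell Yukawa coupling used there to $\overline{\rm MS}$. For $G=4\pi\alpha$, the last term of Eq.~\eqref{eq:width} is the thermal correction $-\pi\alpha T^2/3M^2$ of Refs.~\cite{CKLM,BDH}. Neither result enters our derivation.

\paragraph{Small mass splittings.} For $\delta\lesssim g$ the rate is enhanced by a logarithm. Setting $\Delta=0$ and $x\ll T$ in Eq.~\eqref{eq:Thetabar} gives $\bar\Theta\simeq-4\omega q/x^2$, in the range $|l|<xp/\omega$. We use $\int dq\,q\,[h_B(q)-h_F(q)]=\pi^2T^2/2$, and note that $\Pi^{\rm HTL}$ cuts off the integral $\int dx/x$ at $x\sim m_\infty$. Then
\begin{equation}
\Pi\simeq\frac{\N m_\infty^2}{16\pi}\,h_F(\omega)\ln\frac1G .
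\end{equation}
Since $f_-h_F=f_+/2$, the rate density for $g\ll z\lesssim1$ is
\begin{equation}\label{eq:LL}
\frac{\gamma_{\rm DM}}{T^4}\simeq\frac{\N G\ln(1/G)}{3072\,\pi}\,f_\zeta(z),\qquad f_\zeta(z)=\frac{24}{T^2}\int\frac{d^3p}{(2\pi)^3}\frac{f_+(\omega)}\omega .
\end{equation}
The function $f_\zeta$ is the thermal function that Ref.~\cite{Becker} proposed as a switch-off. It thus describes the exact mass dependence of this scattering logarithm. For $z\lesssim g$, however, the exchange of a soft $F$ contributes an equal logarithm, which disappears at $z\gg g$. Schemes that multiply the massless scattering rate by $f_\zeta$ therefore overestimate the leading logarithm by a factor of two where most of the DM is produced.

\subsection{The relic abundance}

For a fixed number of relativistic degrees of freedom, the abundance is proportional to~\cite{Becker}
\begin{equation}
\mathcal I=\int_0^\infty dz\,\frac{\gamma_{\rm DM}}{y_{\rm DM}^2T^4}.
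\end{equation}

At fixed $\delta$ the decays give $\mathcal I=\mathcal O(1)$. The LPM bracket is $\mathcal O(g^2T^2)$ for $z\lesssim g$ and falls as $g^4T^2/z^2$ beyond. It therefore contributes $\mathcal O(g^3)$ to $\mathcal I$, the same order as $\Pi^{(3)}$. Integrating Eq.~\eqref{eq:error}, we find that Eq.~\eqref{eq:total} determines $\mathcal I$ with an error $\mathcal O(g^{7/2})$, up to logarithms. Multiplying the LPM bracket by any bounded function $1+\mathcal O(z)$ changes $\mathcal I$ only at $\mathcal O(g^4)$, so a switch-off is not needed at this accuracy.

The rate of Ref.~\cite{Becker}, by comparison, lacks the vertex diagram, which contributes to $\mathcal I$ at $\mathcal O(g^2)$. It also lacks the second helicity channel and the screening term, both $\mathcal O(g^3)$.

The screening term can be integrated explicitly. We expand
\begin{equation}
f_+(k-\mu)\left[1-f_+(l-\mu)\right]=\sum_{j\ge1,\,n\ge0}(-1)^{j+n-1}e^{(j+n)\mu/T}\,e^{-(jk+nl)/T}.
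\end{equation}
By Lorentz invariance, the phase space integral of each exponential is proportional to $TK_1(U/T)/U$, where $U^2=(jK+nL)^2=M^2j\,[j+n(1-r)]$. We then use $\int_0^\infty dz\,z^3K_1(z)=3\pi/2$ and neglect the contribution of $F$ to the Debye masses, so that $\mathcal D$ is constant. The result is
\begin{equation}
\begin{gathered}
\mathcal I^{(0)}+\mathcal I^{(3)}=\frac{3\N(1-r)^2}{64\pi^2y_{\rm DM}^2}\left[\sigma_0(r)+\mathcal D\,\sigma_2(r)\right],\\
\sigma_\nu(r)=\sum_{j\ge1,\,n\ge0}\frac{(-1)^{j+n-1}(j+n)^\nu}{\big(j\,[j+n(1-r)]\big)^{5/2}} .
\end{gathered}
\end{equation}
For $r=0$ these are single alternating series in $j+n$, and averaging their first partial sums gives $\sigma_0\simeq0.85$ and $\sigma_2\simeq0.55$. A color triplet with $G=1.2$ and $m_D^2=2g_3^2T^2$ has $\mathcal D\simeq0.064$, so screening raises its abundance by about $4\%$. This is half of the LPM contribution of about $8\%$ reported in Ref.~\cite{Becker} for colored mediators at $\delta=10$.

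For $\delta\lesssim g$, Eq.~\eqref{eq:total} gives $\mathcal I$ completely at its leading order $g^2$. From Eq.~\eqref{eq:LL} and $\int_0^\infty dz\,f_\zeta=9\zeta(3)/2\pi$, its logarithmic term is
\begin{equation}
\mathcal I=\frac\N{y_{\rm DM}^2}\,\frac{3\zeta(3)}{2048\,\pi^2}\,G\left[\ln\frac1G+\mathcal O(1)\right].
\end{equation}

\section{Conclusion}\label{sec:concl}

We have derived the gauge corrections to scalar DM freeze-in with both vacuum masses retained. At $T\sim M$ and fixed mass splitting, the rate is now known through $\mathcal O(g^3)$. It consists of the complete two-loop self-energy and a screening term in closed form. At $T\gg M$, the LPM equation acquires a second helicity channel, which is needed to reproduce the decay rate. Eq.~\eqref{eq:total} joins these regimes without an adjustable function, and it remains valid at leading order for nearly degenerate masses.

For the integrated rate at fixed splitting, the parametric error drops from $\mathcal O(g^2)$ to $\mathcal O(g^{7/2})$. We have not evaluated Eq.~\eqref{eq:total} numerically, so we do not quote revised abundances across the parameter space. At $G\sim1$ the omitted orders may still be sizable, in particular for $\delta\lesssim g$, where the relative error is $\mathcal O(g)$. The top Yukawa coupling and interaction corrections to the expansion rate are also not included.

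\appendix
\section{Cuts of the two-loop self-energy}\label{app:cuts}

\subsection{Regulators and real cuts}

The master sum-integrals in Eq.~\eqref{eq:masters} are infrared convergent, although their individual cuts are not. We may therefore exclude the regions $|\mathbf q|<\varepsilon$ and $|\mathbf l\times\mathbf q|<\eta$ before cutting, and take first $\eta\to0$ and then $\varepsilon\to0$. With these cutoffs no line is on shell accidentally, except when the pairs $(1,2)$ and $(3,4)$ are cut together. That case gives a principal value.

The cuts $(1,4,5)$ and $(2,3,5)$ are related by relabeling. On the first, $D_2=b$ and $D_3=-a$. Their sum gives
\begin{equation}
\Theta=\frac{4\Delta^2}{ab}+\frac{2a-4\Delta}b+\frac{4\Delta+2b}a-\frac{4M^2\Delta}{a^2}-4,
\end{equation}
which is Eq.~\eqref{eq:Theta}. The statistical weight is $f_+(k)[1-f_+(l')][1+f_-(q)]/f_-(\omega)=W$, and the factor $\sgn(kl'q)$ supplies the crossing signs. The measure for $K$ is $dk\,x\,dx/8\pi^2p$, and that for $L\to L'+Q$ is $dq\,d\phi/16\pi^2x$. With the factor $\frac12$ relating $\Pi$ to the phase space integral, this gives the normalization in Eq.~\eqref{eq:NLO}.

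Take the polar axis along $\mathbf l$. Then $\mathbf k\!\cdot\!\mathbf l=kl-(\Delta+b)/2$ and $\mathbf q\!\cdot\!\mathbf l=ql-b/2$, so that $a=\bar a-2k_\perp q_\perp\cos\phi$. Moreover,
\begin{equation}
x^2q_\perp^2=b\Big(ql'-\frac b4\Big),\qquad \bar a^2-4k_\perp^2q_\perp^2=4(kq_z-qk_z)^2+4M^2q_\perp^2=\frac R{x^2}.
\end{equation}
The averages of $1/a$ and $1/a^2$ are $\sgn(kq)\,x/R^{1/2}$ and $\sgn(kq)\,\bar a\,x^3/R^{3/2}$, which yields Eq.~\eqref{eq:Thetabar}. The collinear cutoff becomes $|b|>\eta^2/|ql'|$.

\subsection{Virtual cuts}

The $(1,2)$ cut of $-\SI_K\phi/(D_1D_2)$ is $(16\pi p)^{-1}\int_{k_-}^{k_+}dk\,w\,{\rm Re}\,\phi$. The first and fifth terms of Eq.~\eqref{eq:masters} are doubled by the $(3,4)$ cut. Double poles are derivatives with respect to the squared mass of the cut line. We need
\begin{equation}
\frac{\partial k_\pm}{\partial M^2}=\frac{l_\pm}\Delta,\qquad \frac{\partial k_\pm}{\partial m_f^2}\bigg|_{m_f=0}=-\frac{l_\pm\pm p}\Delta,
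\end{equation}
and the tadpoles $2\SI(1/D_4-1/D_5)=T^2/4$ and $2\SI(1/D_3-1/D_5)|_{\rm th}=t_F$. The endpoint terms give Eq.~\eqref{eq:E}.

In the remaining loop, the Matsubara sum puts each line on shell in turn. A line of energy $e$ and signed momentum $\kappa_e$ is replaced according to $1/D\to-\int de\,\kappa_e\,h(e)\langle\cdots\rangle/4\pi^2$, with $h=h_B$ or $h_F$.

\paragraph{Triangle.} A Feynman parameter gives
\begin{equation}
\left\langle\frac1{V\!\cdot\!A\;V\!\cdot\!B}\right\rangle=\frac1{2\rho}\ln\left|\frac{A\!\cdot\!B+\rho}{A\!\cdot\!B-\rho}\right|,\qquad \rho^2=(A\!\cdot\!B)^2-A^2B^2 .
\end{equation}
For the light-like vector $B=L$, with angles below $\theta_0$ excluded, the right-hand side becomes $(2A\!\cdot\!L)^{-1}\ln|4(A\!\cdot\!L)^2/(A^2l^2\theta_0^2)|$. The three terms are as follows.
\begin{itemize}
\item $Q$ on shell: $D_3=-2qV\!\cdot\!K$, $D_4=-2qV\!\cdot\!L$ and $\theta_0=\eta/|lq|$.
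\item $L'$ on shell: $D_5=-2l'V\!\cdot\!L$ and $D_3=V\!\cdot\!A$, with $A=2l'P-(\Delta,\mathbf 0)$. Here $A\!\cdot\!L=-q\Delta$, $A^2=\Delta^2Z$ and $\theta_0=\eta/|ll'|$.
\item $K'$ on shell: $D_4=V\!\cdot\!A$ and $D_5=V\!\cdot\!B$, with $A=(S-2k'\omega,-2\kappa'\mathbf p)$ and $B=(2M^2-2kk',-2\kappa'\mathbf k)$. Here $A\!\cdot\!B=2q(2M^2\omega-Sk')$ and $\rho=2q\Delta\kappa'$.
\end{itemize}
Their sum is
\begin{multline}\label{eq:tri}
{\rm Re}\SI_Q\frac{4\Delta^2}{D_3D_4D_5}=-\frac\Delta{4\pi^2}\int\frac{dq}q\bigg[h_B(q)\ln\frac{\Delta^2q^2}{M^2\eta^2}+h_F(l')\ln\frac{4q^2l'^2}{\eta^2|Z|}\\
+\theta(|k'|-M)\,h_F(k')\,\lambda\bigg].
\end{multline}
The bracket vanishes at large $|q|$, because $l_+l_-=\Delta^2/4m^2$ and $\lambda\to\ln r$.

\paragraph{Bubbles.} We project $\mathbf q$ on $\mathbf l$ and on $\mathbf k$, respectively, and use $\mathbf k\!\cdot\!\mathbf l=\zeta$:
\begin{equation}
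K\!\cdot\!Q\to\frac{q\Delta}{2l}+\frac{\zeta(D_5-D_4)}{2l^2},\qquad L\!\cdot\!Q\to q\Big(l-\frac{k\zeta}{\kappa^2}\Big)+\frac{\zeta(D_5-D_3)}{2\kappa^2}.
\end{equation}
The last term in each expression is a tadpole. The massless bubble then becomes
\begin{equation}\label{eq:bub}
\SI_Q\frac{2\Delta(2-q/l)}{D_4D_5}=\frac\Delta{8\pi^2l}\int dq\,\Big(2-\frac ql\Big)\left[h_B(q)\ln\frac{4l^2q^2}{\eta^2}+h_F(l')\ln\frac{4l^2l'^2}{\eta^2}\right].
\end{equation}
The massive bubble, at $d_1=K^2-M^2$ and with $\kappa=|\mathbf k|$, is
\begin{multline}
\SI_Q\frac1{D_3D_5}=\frac1{16\pi^2\kappa}\bigg[\int dq\,h_B(q)\ln\left|\frac{2q(k+\kappa)-d_1}{2q(k-\kappa)-d_1}\right|\\
+\int_{|k'|>M}dk'\,h_F(k')\ln\left|\frac{kk'-M^2-d_1/2+\kappa\kappa'}{kk'-M^2-d_1/2-\kappa\kappa'}\right|\bigg].
\end{multline}
Its thermal part at $d_1=0$ is $B_F$, and inserting a factor $q$ gives $B_F^0$. Its derivative with respect to $d_1$ at fixed $k$ gives $B_F'$, where we use $(kk'-M^2)^2-\kappa^2\kappa'^2=M^2q^2$. The same rule applied to $\SI 1/(D_3D_4)$ gives $B_P$.

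\subsection{Cancellation of the divergences}

By Eqs.~\eqref{eq:tri} and \eqref{eq:bub}, the virtual integrand contains $+W\varphi\ln\eta^2/16\pi^2l$ at each $(k,q)$. The real integrand contains the same term with the opposite sign. We may therefore set $\eta^2=4l^2q^2$ in both. This gives Eqs.~\eqref{eq:R} and \eqref{eq:Xtri} and the function $B_f$.

For $q\to0$, the terms $4\Delta^2/ab-4M^2\Delta/a^2$ of the real cut are equivalent to a contribution
\begin{equation}
\frac\Delta{4\pi^2}\int_{|q|>\varepsilon}\frac{dq}q\,h_B(q)\left[\ln\frac{\Delta^2}{4M^2l^2}-1\right]
\end{equation}
to $X$. This cancels the bosonic terms of $X_\triangle$ and of the derivative of the massive bubble. After the $k$ integration, the next term of the soft expansion is proportional to $\int dq/q$ and vanishes with the symmetric cutoff. The limit in Eq.~\eqref{eq:NLO} therefore exists.

It remains to add the vacuum parts of the bubbles. The on-shell mass counterterm removes the vacuum part of $t_F+4M^2B_F$ from the self-energy insertion on the $F$ line. With $L_\mu=\ln(\bar\mu^2/M^2)$, and in units of $\Delta/16\pi^2$, the $\overline{\rm MS}$ contributions are:
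\begin{itemize}
\item The massless bubble, with $u=q/l$, gives $2\int_0^1du\,(2-u)\ln(\bar\mu^2/4l^2u^2)=3\ln(\bar\mu^2/4l^2)+7$.
\item The bubbles $1/(D_3D_5)$, $L\!\cdot\!Q/(D_3D_5)$ and $1/(D_3D_4)$ give $4(L_\mu+2)-(L_\mu+1)+(4/r)\ln(1-r)$.
\item The derivative of the massive bubble gives $4[\ln(M/2\varepsilon)-1+kY/2\kappa]$. This is its value $4[\ln(M/m_\gamma)-1]$ for a gauge boson mass $m_\gamma$, minus the standard integral $4[\ln(2\varepsilon/m_\gamma)-kY/2\kappa]$ over $|\mathbf q|<\varepsilon$.
\item The $\mathcal O(d-4)$ terms of the Dirac algebra give $-4$ from the vertex and $+1$ from each self-energy.
\end{itemize}
Their sum is Eq.~\eqref{eq:Xvac}.

\section{Checks at low temperature}\label{app:checks}

We integrate Eq.~\eqref{eq:NLO} over $\mathbf p$ for a mediator at rest and set $M=1$, so that $l=\Delta/2$ and $a=2q$.

\subsection{The vacuum width}

The variable $b$ is uniformly distributed up to $a(\Delta-a)/(1-a)$. By Eq.~\eqref{eq:R}, the effective lower limit in $\int db/b$ is $\Delta^2a/(\Delta-a)$. In units of $G/16\pi^2$, the real correction to $\Gamma/\Gamma_0$ is $\int_{2\varepsilon}^\Delta da\,\varrho(a)$, with
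\begin{equation}
\varrho=\frac2{\Delta^2}\left[\frac{\Delta^2+(\Delta-a)^2}a\ln\frac{(\Delta-a)^2}{\Delta^2(1-a)}+\frac{2(\Delta-a)^2}{1-a}+\frac{a(\Delta-a)^2}{2(1-a)^2}-\frac{2\Delta(\Delta-a)}{a(1-a)}\right].
\end{equation}
The integral equals $5-\frac43\pi^2+4\Li(\Delta)-(4r/\Delta)\ln r-4\ln(\Delta/2\varepsilon)$. Eq.~\eqref{eq:Xvac} adds $6L_\mu+12+(4/r-6)\ln\Delta-4\ln2\varepsilon$.

The triangle adds $-4J$. With $u=l'/l$ and $k'=(t+1/t)/2$,
\begin{equation}
J=\frac12\int du\,\frac{\sgn u}{1-u}\ln\frac{u^2}{|(1-u)(1-ru)|}+\frac{\pi^2}4-\frac12\int_{|t|>1}dt\,\frac{t+1}{|t|(t-1)}\ln\left|\frac{1-rt}{t-r}\right|,
\end{equation}
where a common ultraviolet cutoff is imposed on $|u|\Delta$ and $|t|$. The term $\pi^2/4$ arises because the rest frame is approached from $k>k_-$. A zero $q_0\to0^+$ of $Z$ then meets the pole at $q=0$, and the principal value of $\int dq\,\ln|q-q_0|/q$ is $-\pi^2/2$. At $r=0$ the finite parts sum to $-\pi^2/6+\pi^2/4+\pi^2/12=\pi^2/6$. Partial fractions give $dJ/dr=-\ln(1-r)/r$, so that $J=\pi^2/6+\Li(r)$.

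Adding the three contributions and using $\Li(\Delta)=\pi^2/6-\Li(r)-\ln r\ln\Delta$ gives Eq.~\eqref{eq:K}.

\subsection{The $\mathcal O(T^2)$ correction}

The $T^2$ terms come from the part of zeroth order in the energy of the thermal particle. For gauge bosons, the real term is the $a^0$ coefficient of $\Delta\varrho/a$. For SM fermions, with $c=2l'$, it is the $c^0$ coefficient of
\begin{equation}
\frac2{\Delta c\,(\Delta-c)}\left[(\Delta^2+c^2)\ln\frac{c^2}{\Delta^2}-2\Delta c\right],
\end{equation}
whose logarithm cancels against $X_\triangle$ and $B_f$. The mass shifts multiply the two-body phase space by $1+(1/\Delta-1)\delta M^2-(2-\Delta)\delta m_f^2/\Delta^2$. Normalizing the Born term to $\Delta$, we find
\begin{center}
\begin{tabular}{lcccc}
Thermal particle & Unit & Real & $X$ & Phase space\\\hline
gauge boson & $GT^2/12$ & $3\Delta-8+4/\Delta$ & $4-\Delta$ & $4-2\Delta-4/\Delta$\\
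SM fermion & $-GT^2/24$ & $-4/\Delta$ & $2$ & $4/\Delta-2$
\end{tabular}
\end{center}
Each row sums to zero for every mass ratio. The only remaining effect is the shift $\delta M^2=GT^2/6$ in the normalization $1/2k$ of the decaying state. It multiplies the width by $1-GT^2/12M^2$, as stated in Eq.~\eqref{eq:width}.

\begin{thebibliography}{99}
\bibitem{Hall} L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West, \emph{Freeze-in production of FIMP dark matter}, arXiv:0911.1120.
\bibitem{BG} S.~Biondini and J.~Ghiglieri, \emph{Freeze-in produced dark matter in the ultra-relativistic regime}, arXiv:2012.09083.
\bibitem{Migdal} A.~B.~Migdal, Phys.\ Rev.\ \textbf{103} (1956) 1811.
\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, \emph{Photon emission from ultrarelativistic plasmas}, hep-ph/0109064.
\bibitem{BB} D.~Besak and D.~B\"odeker, \emph{Hard thermal loops for soft or collinear external momenta}, arXiv:1002.0022.
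\bibitem{Copello} M.~Becker, E.~Copello, J.~Harz and C.~Tamarit, \emph{Dark matter freeze-in from non-equilibrium QFT: towards a consistent treatment of thermal effects}, arXiv:2312.17246.
\bibitem{Becker} M.~Becker, M.~J.~Fern\'andez Lozano, J.~Harz and C.~Tamarit, \emph{Multiple soft scatterings in scalar dark matter freeze-in}, arXiv:2506.11185.
\bibitem{Laine} M.~Laine, \emph{Thermal right-handed neutrino production rate in the relativistic regime}, arXiv:1307.4909.
\bibitem{Jackson} G.~Jackson, \emph{Two-loop thermal spectral functions with general kinematics}, arXiv:1910.07552.
\bibitem{GL} I.~Ghisoiu and M.~Laine, \emph{Interpolation of hard and soft dilepton rates}, arXiv:1407.7955; \emph{Right-handed neutrino production rate at $T>160$ GeV}, arXiv:1411.1765.
\bibitem{Burnier} Y.~Burnier, M.~Laine and M.~Veps\"al\"ainen, \emph{Heavy quark medium polarization at next-to-leading order}, arXiv:0812.2105; Y.~Burnier, \emph{Quarkonium spectral function in medium at next-to-leading order for any quark mass}, arXiv:1410.1304.
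\bibitem{JL} G.~Jackson and M.~Laine, \emph{Efficient numerical integration of thermal interaction rates}, arXiv:2107.07132.
\bibitem{Smooth} J.~Ghiglieri and M.~Laine, \emph{Smooth interpolation between thermal Born and LPM rates}, arXiv:2110.07149.
\bibitem{Roy} S.~Roy, P.~Sen and S.~Mukhopadhyay, \emph{Finite temperature NLO corrections in relativistic scatterings: implications for dark matter freeze-in}, arXiv:2603.26288.
\bibitem{BN} E.~Braaten and A.~Nieto, \emph{Free energy of QCD at high temperature}, hep-ph/9510408.
\bibitem{CH} S.~Caron-Huot, \emph{On supersymmetry at finite temperature}, arXiv:0808.0155; \emph{O(g) plasma effects in jet quenching}, arXiv:0811.1603.
\bibitem{Salpeter} E.~E.~Salpeter, Aust.\ J.\ Phys.\ \textbf{7} (1954) 373.
\bibitem{KKM} A.~Kadeer, J.~G.~K\"orner and M.~C.~Mauser, \emph{$O(\alpha_s)$ corrections to polarized top quark decay into a charged Higgs}, hep-ph/0211098.
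\bibitem{CKLM} A.~Czarnecki, M.~Kamionkowski, S.~K.~Lee and K.~Melnikov, \emph{Charged particle decay at finite temperature}, arXiv:1110.2171.
\bibitem{BDH} M.~Beneke, F.~Dighera and A.~Hryczuk, \emph{Finite-temperature modification of heavy particle decay and dark matter annihilation}, arXiv:1607.03910.
\end{thebibliography}

\end{document}
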